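\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How to control the curvature corrections to bosonization to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the curvature corrections to the bosonized single-particle Green's function to all orders, with a rigorous bound on the remainder. The result holds for lattice fermions with repulsive forward scattering in any dimension $d\geq2$. It refers to the exact equilibrium state at positive temperature, is uniform in the volume, and does not require a small Landau parameter. As an application we show that conventional bosonization gives the leading part of every order, and we determine the complete leading correction to it.
\end{abstract}

\maketitle

Bosonization in higher dimensions \cite{early,KHS,MCD} expresses the Green's function of fermions with dominant forward scattering as a free propagator times a Debye-Waller factor. Its attraction is that the dimensionless Landau parameter $F$ need not be small. The price is the linearization of the energy dispersion, which is expected to be harmless if the typical momentum transfer $q_c$ is small compared with $k_F$. Taking up a suggestion of Haldane \cite{Haldane}, Kopietz and Castilla \cite{KC} restored the quadratic term and calculated the corrections of leading order in $f^{RPA}/m$. Here $m$ is the effective mass and $f^{RPA}$ is the interaction screened in random-phase approximation (RPA). Later work has dealt with the shift of the chemical potential \cite{BK}, cancellations in fermion loops \cite{loops}, threshold singularities in $d=1$ \cite{ISG}, and the non-linear bosonic action \cite{DDMS}. A recent treatment of general forward scattering works at leading order in $q_c/k_F$ \cite{Miserev}. None of these calculations bounds the difference between an approximate Green's function and the exact one.

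Such bounds are known at weak coupling, where they reach very low temperatures \cite{weak}. In the regime of the RPA, rigorous bosonization has established the correlation energy in a fixed volume \cite{meanfield}. Very recently an upper bound in the thermodynamic limit \cite{BLPS} and a proof of the Gell-Mann--Brueckner formula \cite{CMZ} have appeared. The momentum distribution, however, has been obtained for trial states \cite{BL}, and we know of no corresponding result for the Green's function of the equilibrium state, even at leading order. In this work we shall derive its complete asymptotic expansion, with the exact dispersion and with a remainder that is uniform in the volume. We then use the expansion to find out precisely what bosonization leaves out.

Let us begin by specifying the model. We measure lengths in units of $q_c^{-1}$ and energies in units of $v_Fq_c$. The fermions have $N_s$ spin components and live on a periodic cubic lattice with spacing $a$ and side $L$, where $1/a$ and $L$ are integers. Their energy relative to the chemical potential is $\xi_{\bf k}=\epsilon(a{\bf k})/a$. The function $\epsilon$ is any real, even trigonometric polynomial whose gradient does not vanish on the Fermi surface $\epsilon=0$. Thus the velocity ${\bf v}_{\bf k}=\nabla\xi_{\bf k}$ is of order unity, $1/m$ and $q_c/k_F$ are of order $a$, and the density of states is of order
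\begin{equation}
N=N_s\,a^{1-d}.
\end{equation}
This quantity will play the role of a number of flavors \cite{FMRT}. The Hamiltonian is
\begin{equation}
H=H_0+\frac12\sum_{{\bf x}{\bf y}}f({\bf x}-{\bf y})\,\delta n_{\bf x}\,\delta n_{\bf y},
\qquad
f({\bf x}-{\bf y})=\frac FN\,a^d\sum_{\bf r}u({\bf x}-{\bf r})\,u({\bf y}-{\bf r}),
\label{H}
\end{equation}
where $H_0=\sum_{{\bf k}\sigma}\xi_{\bf k}c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}$, and $\delta n_{\bf x}$ is the occupation of site ${\bf x}$ minus its thermal average for $F=0$. The form factor $u$ is a fixed smooth real function of compact support. Hence $f_{\bf q}=a^d\sum_{\bf x}e^{-i{\bf q}\cdot{\bf x}}f({\bf x})$ is non-negative and decays faster than any power for $|{\bf q}|\gg1$. We wish to calculate $G({\bf k},\tau)=-\langle c_{{\bf k}\sigma}(\tau)c^\dagger_{{\bf k}\sigma}\rangle$ for $0<\tau<\beta$, in the Gibbs state at inverse temperature $\beta$.

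We take $L$ larger than a fixed multiple of the ranges of hopping and interaction, and assume
\begin{equation}
\beta\geq1,\qquad F\geq1,\qquad N\geq\max(3,1/a),\qquad M\equiv F\beta\ln N\leq N.
\label{range}
\end{equation}
The condition $N\geq1/a$ is automatic for $d\geq2$, while in $d=1$ it requires many spin components. Couplings below unity are covered as well, since we shall treat all couplings up to $F$ at once. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on $d$, $\epsilon$, $u$ and the order of the term considered, but {\it not on $a$, $N_s$, $L$, $\beta$ or $F$}.

Our strategy is to combine integration by parts with a priori bounds, as has been done for classical spin systems \cite{BFLLS}; see also the $1/n$ expansion of Ref.~\cite{Kupiainen}. There the bounds come from reflection positivity, which is not available here. Instead we shall assume a bound on local density fluctuations, deduce the expansion from it, and recover the assumed bound with a factor of two to spare. Continuity in the coupling then removes the assumption.

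To this end we split the interaction into local squares. Insert in Eq.~(\ref{H}) a smooth partition of unity $\sum_{{\bf R}\in{\mathbb Z}^d}\vartheta({\bf r}-{\bf R})^2=1$, with $\vartheta$ supported in $(-1,1)^d$. For each ${\bf R}$ apply Parseval's identity to the ${\bf r}$-sum, using the real trigonometric basis of a cube of side $2$. This gives a finite sum $f({\bf x}-{\bf y})=(F/N)\sum_ju_j({\bf x})u_j({\bf y})$, where $u_j$ is real, smooth, and supported within a distance $C$ of a point ${\bf R}_j\in{\mathbb Z}^d$. Let $b_j$ be the maximum modulus of $u_j$ and its derivatives up to order $d+4$. Summation by parts shows that $b_j$ decays faster than any power of the Fourier index, uniformly in $a$, so that $\sum_{j:{\bf R}_j={\bf R}}b_j\leq C$. We now give each mode its own coupling $0\leq\theta_j\leq F$,
\begin{equation}
H_\theta=H_0+\frac12\sum_jY_j^2,\qquad
Y_j=\sum_{\bf x}w_j({\bf x})\,\delta n_{\bf x},\qquad
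w_j=\sqrt{\theta_j/N}\,u_j .
\end{equation}
The partition function and Gibbs state of $H_\theta$ are denoted by $Z_\theta$ and $\langle\ldots\rangle_\theta$. The hopping matrix $h$ of $H_0$ satisfies $|h_{{\bf x}{\bf y}}|\leq C/a$ and vanishes for $|{\bf x}-{\bf y}|>Ca$. Since $w_j$ is supported on at most $Ca^{-d}$ sites,
\begin{equation}
N_s\sum_{{\bf x}{\bf y}}|h_{{\bf x}{\bf y}}|\,[w_j({\bf x})-w_j({\bf y})]^2\leq C_0F
\label{fsum}
\end{equation}
with a fixed constant $C_0$. Our temporary assumption is that, for some $t\leq F$,
\begin{equation}
\Gamma(t)\equiv\max_j\;\max_{\theta:\,0\leq\theta_i\leq t}\langle Y_j^2\rangle_\theta\leq K,
\qquad K=(4+2C_0)F\beta .
\label{hyp}
\end{equation}
Until this assumption is removed, all couplings are taken to be at most $t$.

The central step is to show that Eq.~(\ref{hyp}) {\it controls all higher moments}:
\begin{equation}
\left|\langle{\cal T}\,Y(z_1)\cdots Y(z_p)\,O\rangle_\theta\right|\leq CK^{p/2}.
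\label{Ybound}
\end{equation}
Here $z=(j,\tau)$, $Y(z)=Y_j(\tau)$, and ${\cal T}$ denotes time ordering. The operator $O$ is either unity or $c_\psi(\tau)c^\dagger_{\psi'}(\tau')$, with arbitrary normalized one-particle states $\psi$ and $\psi'$. By Cauchy's formula it suffices to bound
$W=\langle{\cal T}e^{\zeta_1Y(z_1)}\cdots e^{\zeta_pY(z_p)}O\rangle_\theta$
by a constant for complex $|\zeta_i|\leq K^{-1/2}$. We have $Z_\theta W=\pm{\rm Tr}\,U(\beta)$, where $U(0)=1$ and $U$ obeys $\partial_\tau U=-H_\theta U$, except that it is multiplied by the inserted operators at their respective times. We remove the non-unitary part of the exponentials by an imaginary gauge transformation, a device borrowed from Ref.~\cite{MS}. With $\lambda_i={\rm Re}\,\zeta_i$, let
\begin{equation}
\chi({\bf x},\tau)=\sum_i\lambda_iw_{j_i}({\bf x})\left[\Theta(\tau-\tau_i)-\frac\tau\beta\right],
\qquad
\hat\chi(\tau)=\sum_{\bf x}\chi({\bf x},\tau)\,\delta n_{\bf x}.
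\end{equation}
Because $\chi$ vanishes at both ends of the time interval, $U$ may be replaced by $e^{-\hat\chi}U$. The jumps of this operator are produced by unitaries and by fermion operators of norm at most $e^{\max|\chi|}\leq C$. Between the jumps it evolves with
\begin{equation}
\tilde H(\tau)=e^{-\hat\chi}H_\theta\,e^{\hat\chi}-\frac1\beta\sum_i\lambda_iY_{j_i}.
\end{equation}
The conjugation does not affect the interaction. In the Hermitian part ${\rm Re}\,\tilde H$ it multiplies $h_{{\bf x}{\bf y}}$ by $\cosh[\chi({\bf x},\tau)-\chi({\bf y},\tau)]$. By Eq.~(\ref{fsum}) this is a change of norm at most $CF/K\leq C/\beta$. Moreover, if $J$ is the set of distinct $j_i$, then $\sum_i\lambda_iY_{j_i}\leq p^2+(4K)^{-1}\sum_{j\in J}Y_j^2$. Therefore
\begin{equation}
{\rm Re}\,\tilde H(\tau)\geq H_{\theta(s)}-\frac C\beta,\qquad s=\frac1{2\beta K}\leq\frac12,
\end{equation}
where $\theta(s)$ is obtained from $\theta$ by multiplying the couplings in $J$ by $1-s$. We now slice the time interval and apply H\"older's inequality for traces, together with the inequality $\|e^A\|\leq\|e^{{\rm Re}A}\|$, which holds for any matrix in every Schatten norm \cite{Bhatia}. The result is $|W|\leq CZ_{\theta(s)}/Z_\theta$. The weakened couplings are also covered by Eq.~(\ref{hyp}), so that
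\begin{equation}
\ln\frac{Z_{\theta(s)}}{Z_\theta}\leq\frac\beta2\int_0^s ds'\,\frac{pK}{1-s'}\leq\frac p2 .
\end{equation}
This proves Eq.~(\ref{Ybound}). The volume does not enter because at most $p$ modes have been modified.

Next, we introduce the Hubbard-Stratonovich field, with a regularization in time as in Ref.~\cite{FKSS}. Let $\phi(z)$ be a real Gaussian field with covariance $\Delta(z,z')=\delta_{jj'}\delta_\Omega(\tau-\tau')$, where $\delta_\Omega$ is the periodic Fej\'er kernel with frequency cutoff $\Omega$. This kernel is non-negative and has unit integral, and $0\leq\Delta\leq1$ as an operator. Writing $\int_z=\sum_j\int_0^\beta d\tau$, we define
\begin{equation}
e^{-S_{kin}}=\big\langle{\cal T}e^{-i\int_z\phi(z)Y(z)}\big\rangle_{H_0},\qquad
{\cal G}=(G_0^{-1}-V)^{-1},\qquad
V({\bf x},\tau)=i\sum_jw_j({\bf x})\phi_j(\tau),
\end{equation}
where $G_0(\tau)=-e^{-\tau h}/(1+e^{-\beta h})$ for $0<\tau<\beta$, continued antiperiodically. Brackets without a subscript will denote the normalized average with the Gaussian measure times $e^{-S_{kin}}$. These are finite-dimensional integrals. Both $e^{-S_{kin}}$ and $e^{-S_{kin}}{\cal G}$ are entire in $\phi$, and each of their derivatives is bounded for real $\phi$. The zeros of the fermion determinant therefore form a null set and do not obstruct integration by parts.

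Integrating out $\phi$ produces the interaction $\frac12\int_{zz'}\Delta(z,z')Y(z)Y(z')$. In a finite volume the Dyson series in this interaction is dominated by an exponential series. For $\Omega\to\infty$ each term converges to the corresponding term for $H_\theta$, uniformly in the external times. Hence $\langle{\cal G}\rangle\to G$, and Eq.~(\ref{Ybound}) remains valid, with a larger $C$, when $\Omega$ is large enough. How large is immaterial, since no estimate will depend on $\Omega$ and the limit $\Omega\to\infty$ is taken first. Under Gaussian integration by parts each field is either paired with another field or replaced by an insertion of $-i\Delta Y$. Consequently
\begin{equation}
\left|\langle\phi(z_1)\cdots\phi(z_p)\,{\cal O}\rangle\right|
\leq CK^{p/2}\sum_{\rm partial\ pairings}\;\prod_{(i,i')}\delta_\Omega(\tau_i-\tau_{i'})
\label{phibound}
\end{equation}
for ${\cal O}=1$ or ${\cal O}=(\psi,{\cal G}(\tau,\tau')\psi')$, where the empty pairing is included. The right-hand side is independent of ${\cal O}$, and its integral over the $p$ times is at most $CM^{2p}$.

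We also need three estimates for free fermions. The first concerns the decay of $G_0$. If ${\bf k}$ is given an imaginary part of size $c/\beta$, then $|{\rm Im}\,\xi_{\bf k}|\leq\pi/2\beta$, and $|G_0({\bf k},\tau)|\leq1$ remains true. On the infinite lattice the matrix elements of $G_0(\tau)$ are thus bounded by $e^{-c|{\bf x}-{\bf y}|/\beta}$. Summing over periodic images and over the sites of a unit cube, we find that the block of $G_0(\tau)$ between two unit cubes at distance $r$ has norm at most $CN^{2d}e^{-cr/\beta}$. This norm is also at most unity. Using $\min(1,y)\leq y^{1/\ln N}$, we obtain
\begin{equation}
\|G_0(\tau)\|_{\rm block}\leq Ce^{-cr/M}.
\label{G0decay}
\end{equation}

The second estimate concerns a closed loop with $l\geq2$ legs at distinct times,
\begin{equation}
\left|{\rm tr}\left[u_{j_1}G_0(\tau_1-\tau_2)u_{j_2}\cdots u_{j_l}G_0(\tau_l-\tau_1)\right]\right|
\leq CN\prod_{i=1}^lb_{j_i}\,e^{-c|{\bf R}_{j_i}-{\bf R}_{j_{i+1}}|/M},
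\label{loop}
\end{equation}
where ${\rm tr}$ is the one-particle trace and $j_{l+1}=j_1$. To prove it, note that the number of states per unit volume with $|\xi_{\bf k}|\leq E$ is at most $CN(1+E)$. Indeed, their cells in momentum space lie in the shell $|\xi|\leq E+C$. Let $E_+$ and $E_-$ be the projectors on $\xi\geq0$ and $\xi<0$. A momentum transfer ${\bf q}$ can change the sign of $\xi_{\bf k}$ only if $|\xi_{\bf k}|\leq C|{\bf q}|$. Parseval's identity then gives the Hilbert-Schmidt bounds
\begin{equation}
\|E_+u_jE_-\|_{HS}^2\leq CNb_j^2,\qquad
\|e^{-\beta|h|/2l}u_j\|_{HS}^2\leq CNb_j^2 .
\label{HS}
\end{equation}
Insert $1=E_++E_-$ in each propagator of the loop. If both signs occur, the sign changes at two or more vertices, and we apply the first bound to two of them. If only $E_+$ occurs, we use the fact that the time differences, taken modulo $\beta$ in $(0,\beta)$, add up to at least $\beta$. One propagator is then bounded by $e^{-\beta|h|/l}$. We share this factor between the two adjacent vertices and apply the second bound. For $E_-$ the same argument applies to $\beta$ minus the time differences. All other factors are estimated in operator norm, so that the loop is at most $CN\prod_ib_{j_i}$. It is also at most $CN^C\prod_ib_{j_i}e^{-c|{\bf R}_{j_i}-{\bf R}_{j_{i+1}}|/\beta}$. The interpolation that led to Eq.~(\ref{G0decay}) now yields Eq.~(\ref{loop}).

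The third estimate concerns the screened propagator. The Taylor expansion of the action is $S_{kin}=\sum_{l\geq2}S_l$, with $S_l=l^{-1}{\rm Tr}(G_0V)^l$, where the trace includes time. The quadratic term is $\frac12\phi\Pi\phi$, with $\Pi(z,z')=\langle{\cal T}Y(z)Y(z')\rangle_{H_0}$. Since $h$ and $w_j$ are real, the spectral representation shows that $\Pi\geq0$. We define
\begin{equation}
D=(1+\Delta\Pi)^{-1}\Delta=\Delta^{1/2}\left(1+\Delta^{1/2}\Pi\Delta^{1/2}\right)^{-1}\Delta^{1/2}
\end{equation}
and estimate its decay by the method of Combes and Thomas \cite{CT}. According to Eq.~(\ref{loop}), $|\Pi(z,z')|\leq CFb_jb_{j'}e^{-c|{\bf R}_j-{\bf R}_{j'}|/M}$. For $\kappa\leq c/M$, conjugation with $e^{\kappa|{\bf R}_j-{\bf R}|}$ therefore changes $\Pi$ by an operator of norm at most $C\kappa M^{d+2}$, and it leaves $\Delta$ unchanged. We choose $\kappa=cM^{-d-2}$ so that this norm is below $\frac12$. The block of $D$ between the modes at ${\bf R}$ and those at ${\bf R}'$ then has norm at most $2e^{-\kappa|{\bf R}-{\bf R}'|}$. Now write $D=\Delta-\Delta\Pi\Delta+\Delta\Pi D\Pi\Delta$ and apply the Cauchy-Schwarz inequality to the last term, block by block. This gives
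\begin{equation}
\beta\int_{z'}|D(z,z')|\leq CF^2\beta^3M^{2d}\kappa^{-d}\leq CM^{\alpha_0},\qquad\alpha_0=(d+1)(d+3).
\label{Dbound}
\end{equation}
Here the positivity of $\Pi$ has taken the place of a weak-coupling assumption.

We are now ready to generate the expansion. The exact derivative of the action is $\partial_zS_{kin}=i\,{\rm tr}\,w_j[{\cal G}-G_0](\tau,\tau)$, where $\partial_z=\delta/\delta\phi(z)$. Iterating ${\cal G}=G_0+G_0V{\cal G}$ a {\it finite} number of times, we have
\begin{equation}
\partial_zS_{kin}=(\Pi\phi)(z)+\sum_{l=3}^{n'}\partial_zS_l+\rho(z),\qquad
\rho(z)=i\,{\rm tr}\,w_j\big[(G_0V)^{n'}{\cal G}\big](\tau,\tau).
\end{equation}
We integrate by parts and bring the term with $\Pi$ to the left-hand side. For any polynomial $X$ in the field this gives the exact Schwinger-Dyson equation
\begin{equation}
\langle\phi(z)X\rangle=\int_{z'}D(z,z')\Big\langle\partial_{z'}X-X\sum_{l=3}^{n'}\partial_{z'}S_l-X\rho(z')\Big\rangle .
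\label{SD}
\end{equation}
To a polynomial $P=\int_{z_1\ldots z_p}P(z_1\ldots z_p)\phi(z_1)\cdots\phi(z_p)$, whose kernel need not be symmetric, we assign the norm
\begin{equation}
\|P\|=M^{\alpha_0p}\sum_{j_1\ldots j_p}\;\sup_{\tau_1\ldots\tau_p}|P(z_1\ldots z_p)| .
\end{equation}
Eq.~(\ref{phibound}) implies $|\langle P\rangle|\leq C\|P\|$. Applying Eq.~(\ref{SD}) to the first field in $P$, we obtain
\begin{equation}
\langle P\rangle=\langle P_0\rangle+\sum_{l=3}^{n'}\langle P_l\rangle+{\cal E},
\label{rec}
\end{equation}
where $P_0$ has degree $p-2$ (it vanishes for $p=1$), $P_l$ has degree $p+l-2$, and ${\cal E}$ is the contribution of $\rho$. We claim that
\begin{equation}
\|P_0\|\leq C\|P\|,\qquad\|P_l\|\leq C\eta^{l-2}\|P\|,\qquad|{\cal E}|\leq CN^2\eta^{n'}\|P\|,
\qquad\eta=\frac{M^{3(d+1)(d+4)}}{\sqrt N}.
\label{steps}
\end{equation}
In each case the line $D$, integrated over both of its times, costs $CM^{\alpha_0}$. This proves the first inequality. By Eq.~(\ref{loop}), the kernel of $\partial_{z'}S_l$ summed over its mode indices is at most $CN(F/N)^{l/2}M^{d(l-1)}$. Hence $\|P_l\|\leq CM^{(\alpha_0+d+1)l}N^{1-l/2}\|P\|$, and the second inequality follows from $l\leq3(l-2)$. Finally, the kernel of $\rho$ has the form ${\rm tr}[B{\cal G}]$, where $B$ is a product of $n'+1$ factors $w_j$ separated by free propagators. The rank of $B$ is at most $CN_sa^{-d}\leq CN^2$, and its norm is bounded with the help of Eq.~(\ref{G0decay}). A singular value decomposition of $B$ reduces the average to Eq.~(\ref{phibound}). This gives $|{\cal E}|\leq CN^2M^{\alpha_0+(d+2)n'}(F/N)^{(n'+1)/2}\|P\|$, which implies the third inequality.

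Our small parameter will be
\begin{equation}
g=\frac{(F\beta\ln N)^{\alpha}}{N},\qquad\alpha=10(d+1)(d+4),
\label{g}
\end{equation}
and from now on we require $g\leq N^{-1/2}$. Then $M^{2\alpha_0}\eta\leq g^{1/2}\leq N^{-1/4}$, and in particular $N^2\eta^{n'}\leq\eta^{n'-8}$. Let us give the vertex $S_l$ the weight $l-2$. We denote by $\langle P\rangle^{(i)}$ the term of total weight $i$ in the formal expansion of $\langle P\rangle$ around the Gaussian measure with covariance $D$. The formal series obeys the same integration by parts, so that $\langle P\rangle^{(i)}=\langle P_0\rangle^{(i)}+\sum_l\langle P_l\rangle^{(i-l+2)}$, where terms of negative weight vanish. It follows that
\begin{equation}
\big|\langle P\rangle^{(n)}\big|\leq C\eta^n\|P\|,\qquad
\Big|\langle P\rangle-\sum_{i<n}\langle P\rangle^{(i)}\Big|\leq C\eta^n\|P\| .
\label{Pexp}
\end{equation}
Both statements are proved by induction on $n$, and for fixed $n$ by induction on the degree. They are trivial for constant $P$, and the first follows directly from the formal recursion and Eq.~(\ref{steps}). For $n\leq0$ the second is implied by the a priori bound. For $n>0$ we take $n'=n+8$ and subtract the formal recursion from Eq.~(\ref{rec}). What remains is ${\cal E}$, the order-$n$ remainder of the lower-degree polynomial $P_0$, and the remainders of order $n-l+2<n$ of the $P_l$. By Eq.~(\ref{steps}) each of these is at most $C\eta^n\|P\|$.

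At this point we can remove the assumption (\ref{hyp}). Take $P=[\int_0^\beta d\tau\,\phi_j(\tau)]^2$, for which $\|P\|=M^{2\alpha_0}$. Its Gaussian average is non-negative because $D\geq0$. Eq.~(\ref{Pexp}) with $n=1$ thus gives $\langle P\rangle\geq-CN^{-1/4}\geq-1$, provided $N$ exceeds a constant $N_0$. On the other hand, for $\Omega\to\infty$ we have exactly
\begin{equation}
\langle P\rangle\to\beta-\beta\int_0^\beta d\tau\,I(\tau),\qquad I(\tau)=\langle Y_j(\tau)Y_j\rangle_\theta ,
\end{equation}
so that $\int_0^\beta d\tau\,I\leq2$. The function $I$ is a positive combination of exponentials and hence convex. By Eq.~(\ref{fsum}) its initial slope satisfies $-I'(0)=\frac12\langle[Y_j,[H_0,Y_j]]\rangle_\theta\leq C_0F$. Therefore
\begin{equation}
\langle Y_j^2\rangle_\theta=I(0)\leq\frac2\beta+C_0F\beta\leq\frac K2 .
\end{equation}
We have shown that $\Gamma(t)\leq K$ implies $\Gamma(t)\leq K/2$. In a finite volume $\Gamma$ is continuous, and $\Gamma(0)=0$. Since it cannot enter the interval $(K/2,K]$, {\it Eq.~(\ref{hyp}) holds up to $t=F$, in every volume}.

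Let us now set all $\theta_j=F$ and turn to the Green's function. We write ${\cal G}=\sum_{p<n'}(G_0V)^pG_0+(G_0V)^{n'}{\cal G}$ and take the matrix element between normalized states $\psi,\psi'$ supported in unit cubes at distance $r$. By Eq.~(\ref{G0decay}) the $p$-th term is a polynomial of norm at most $C\eta^pe^{-cr/M}$. By Eqs.~(\ref{phibound}) and (\ref{G0decay}) the average of the last term is at most $C\eta^{n'}$. We apply Eq.~(\ref{Pexp}) to each polynomial and collect the terms according to $p+i$. Odd values of $p+i$ involve an odd number of Gaussian fields and vanish. Let $G^{(n)}$ be the sum of the terms with $p+i=2n$, in the limit $\Omega\to\infty$.

In this limit the covariance of $V$ is $-f^{RPA}_q=-f_{\bf q}/[1+f_{\bf q}\Pi_0(q)]$, where $q=({\bf q},i\omega)$ and $\Pi_0\geq0$ is the polarization of the free band. The instantaneous part of a line is evaluated as the mean of the two time orders. Thus $G^{(0)}=G_0$, and $G^{(n)}$ is the finite sum of connected diagrams with screened lines in which every closed loop has at least three legs and {\it the number of lines exceeds the number of loops by $n$}. All propagators carry the exact dispersion. We have obtained
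\begin{equation}
\big|(\psi,G^{(n)}\psi')\big|\leq C\eta^{2n}e^{-cr/M},\qquad
\Big|\Big(\psi,\Big[G-\sum_{i\leq n}G^{(i)}\Big]\psi'\Big)\Big|\leq C\eta^{2n+2}.
\label{local}
\end{equation}
Summing the first inequality over cubes bounds the operator norm, and hence $|G^{(n)}({\bf k},\tau)|$, by $CM^d\eta^{2n}$.

To Fourier transform the remainder we need some decay of the exact $G$. A crude bound due to Hastings \cite{Hastings} suffices. If we group the sites into unit cubes, $H$ is a sum of even terms of finite range, with total norm at most $CFN^3$ per cube. For such a Hamiltonian the fermionic Lieb-Robinson bound \cite{Hastings,NSY} states that, for real times and sites in different cubes,
\begin{equation}
A_{{\bf x}{\bf y}}(t)\equiv\max_\pm\|\{c_{\bf x}(\pm t),c^\dagger_{\bf y}\}\|\leq C\,(e^{v_0t}-1)\,e^{-|{\bf x}-{\bf y}|},\qquad v_0=CFN^3 .
\end{equation}
At a fermionic Matsubara frequency $\tilde\omega$, the spectral representation gives $|G_{{\bf x}{\bf y}}(i\tilde\omega)|\leq\int_0^\infty dt\,e^{-|\tilde\omega|t}A_{{\bf x}{\bf y}}(t)$. Summing over frequencies, we find
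\begin{equation}
|G_{{\bf x}{\bf y}}(\tau)|\leq\int_0^\infty dt\,\frac{A_{{\bf x}{\bf y}}(t)}{\beta\sinh(\pi t/\beta)}\leq CN^4e^{-c|{\bf x}-{\bf y}|/N^4}.
\label{crude}
\end{equation}
In the last step we have used the Lieb-Robinson bound for $t<|{\bf x}-{\bf y}|/2v_0$, the trivial bound $A_{{\bf x}{\bf y}}\leq2$ for larger $t$, and $\beta v_0\leq CN^4$. For $|{\bf x}-{\bf y}|\leq C$ the final bound follows from $|G_{{\bf x}{\bf y}}|\leq1$. The matrix elements of $G-\sum_{i\leq n'}G^{(i)}$ are therefore bounded both by $C\eta^{2n'+2}$ and by the right-hand side of Eq.~(\ref{crude}). The geometric mean of these bounds, summed over ${\bf y}$, is at most $CN^{5d+2}\eta^{n'+1}$. Since $\eta\leq N^{-1/4}$, this is at most $C\eta^{2n+2}$ for $n'=2n+20d+9$. The terms with $n<i\leq n'$ have already been bounded in momentum space, and $M^d\eta^2\leq g$.

We conclude that {\it there are constants $N_0$ and $C_n$, depending only on $d$, $\epsilon$, $u$ and the index $n$, such that under the conditions (\ref{range}), for $N\geq N_0$ and $g\leq N^{-1/2}$,}
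\begin{equation}
\big|G^{(n)}({\bf k},\tau)\big|\leq C_n\,g^n,\qquad
\Big|G({\bf k},\tau)-\sum_{i=0}^nG^{(i)}({\bf k},\tau)\Big|\leq C_n\,g^{n+1}
\label{main}
\end{equation}
{\it for every $n\geq0$, uniformly in $L$, ${\bf k}$ and $0<\tau<\beta$.} Eq.~(\ref{main}), with $g$ given by Eq.~(\ref{g}), is our main result. For $d\geq2$ and arbitrary fixed $F$ and $\beta$, its conditions are met as soon as $q_c/k_F$ is small enough. The remainder is then of order $(q_c/k_F)^{(d-1)(n+1)}$ up to logarithms, so that any prescribed order in $1/m$ is reached with finitely many diagrams. One may even let $F$ and $\beta$ diverge as small powers of $N$. The limit $\tau\to\beta$ gives the expansion of the exact momentum distribution at each individual ${\bf k}$. The coefficients $G^{(n)}$ are Riemann sums that converge for $L\to\infty$, so Eq.~(\ref{main}) also holds for every thermodynamic limit point of $G$.

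As an application, let us determine the accuracy of conventional bosonization. We fix $d\geq2$, $N_s$, $F$ and $\beta$, take $L\to\infty$, and consider small $a$ with $|\xi_{\bf k}|$ bounded. Constants may now depend on these fixed quantities, and $\tilde O$ denotes a bound up to powers of $\ln N$. Let $G^{(n)}_{lin}$ be obtained from $G^{(n)}$ by dropping all diagrams with closed loops and replacing $\xi_{{\bf k}+{\bf q}}$ by $\xi_{\bf k}+{\bf v}_{\bf k}\cdot{\bf q}$ on the open line, while $f^{RPA}$ is left unchanged. We shall show that
\begin{equation}
G^{(n)}({\bf k},\tau)=G^{(n)}_{lin}({\bf k},\tau)+\tilde O(a/N^n).
\label{lin}
\end{equation}

Consider first a loop whose $l\geq3$ legs carry momenta ${\bf q}_i$ with vanishing sum. Let ${\bf p}_i$ be their partial sums, and put $\bar q=1+\sum_i|{\bf q}_i|$. The loop is $N_s$ times the ${\bf k}'$-integral of $\prod_iG_0(\tau_i-\tau_{i+1})$, evaluated at the energies $\xi_{{\bf k}'+{\bf p}_i}$. This product is at most unity in modulus, and at most $e^{-\beta\min|\xi|}$ if all energies have the same sign. Because $|\partial_\xi G_0|\leq\beta|G_0|$, the product and its first derivatives with respect to the energies are bounded by $C\min(1,e^{-\beta(|\xi_{{\bf k}'}|-C\bar q)})$. We linearize the energies around ${\bf k}'$, which changes them by $O(a\bar q^2)$. We then take $\xi=\xi_{{\bf k}'}$ as an integration variable, running over the whole real line. Replacing the velocity and the surface element by their values on the Fermi surface changes them by a relative amount $O(a|\xi|)$. The region $|\xi|>c/a$, where these coordinates may fail, is estimated by inserting the factor $a|\xi|/c>1$. The total error is at most $CaN\bar q^3$.

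The linearized loop vanishes after summation over the orderings of its legs. This is the closed loop theorem \cite{DL,KHS}, which can be seen as follows. At fixed velocity ${\bf v}$, every ordering depends on $\tau_1$ through the same exponential, of rate $\pm{\bf v}\cdot{\bf q}_1$, apart from jumps at $\tau_1=\tau_i$. Such a jump occurs when the legs $1$ and $i$ are adjacent. Their two orders give, with opposite signs, the same loop with $l-1$ legs, whose $\xi$-integral converges absolutely because $l-1\geq2$. The sum is therefore a continuous and periodic real exponential in $\tau_1$, and vanishes whenever ${\bf v}\cdot{\bf q}_1\neq0$.

The Fourier transform of $u_j$ is bounded by $Cb_j(1+|{\bf q}|)^{-d-4}$, so the error $CaN\bar q^3$ can be integrated over the momenta. The symmetrized loop is thus at most $CaN\prod_ib_{j_i}$. Interpolating with Eq.~(\ref{loop}) and using $1/a\leq N$, we keep the factor $a$ together with exponential decay on the length $M\ln N$. Hence every vertex $S_l$ with $l\geq3$ contributes an additional factor $\tilde O(a)$ in Eq.~(\ref{steps}).

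For the diagrams without loops we use $0\leq f_{\bf q}-f^{RPA}_q\leq f_{\bf q}^2\Pi_0(q)$. The frequency sum of $\Pi_0$ is proportional to the free structure factor, which is at most $CN(1+|{\bf q}|)$. It follows that $\int d\tau\,|f^{RPA}({\bf q},\tau)|\leq Cf_{\bf q}$. Linearizing an open-line propagator with momentum ${\bf k}+{\bf p}$ changes it by at most $Ca{\bf p}^2$, and this can be integrated against the $n$ factors $f_{\bf q}$. This completes the proof of Eq.~(\ref{lin}).

For a linear dispersion the insertions on the open line exponentiate \cite{Schwinger}. Order by order ${\cal G}=e^\Phi G_0e^{-\Phi}$, with $\Phi_q=V_q/(i\omega-{\bf v}_{\bf k}\cdot{\bf q})$. Averaging, we see that $G^{(n)}_{lin}$ is the term of order $Q^n$ in the usual bosonization result
\begin{align}
G_{bos}({\bf k},\tau)&=-\int_{-\infty}^\infty ds\,\frac{e^{-i\xi_{\bf k}s}\;e^{Q(s,\tau)}}{2\beta\sin[\pi(\tau-is)/\beta]},\\
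Q(s,\tau)&=\int_qf^{RPA}_q\,\frac{1-\cos({\bf v}_{\bf k}\cdot{\bf q}\,s-\omega\tau)}{(i\omega-{\bf v}_{\bf k}\cdot{\bf q})^2},
\end{align}
where $\int_q=\beta^{-1}\sum_\omega\int d^dq/(2\pi)^d$. The term of $Q$ with $\omega=0$ is at most $C|s|/N$. In the other terms we use $1-\cos(x-\omega\tau)\leq|x|+1-\cos\omega\tau$. Altogether $|Q|\leq C[|s|+\min(\tau,\beta-\tau)]/N$, so that truncating $e^Q$ after order $n$ changes $G_{bos}$ by $O(N^{-n-1})$, uniformly in $\tau$.

Only two diagrams contribute to $G^{(1)}$. One contains the GW self-energy \cite{Hedin}, $\Sigma_{GW}(k)=-\int_qf_q^{RPA}G_0(k+q)$, where $k=({\bf k},i\tilde\omega)$. The other contains the average of $V$ generated by $S_3$. This average is the static screened interaction $f_0^{RPA}$ times the density shift $N_s\int_kG_0^2\Sigma_{GW}$, and it can be simplified with the help of $\partial_\mu G_0=-G_0^2$, where $\partial_\mu=-\partial_\xi$. We now combine Eq.~(\ref{main}) for $n=2$ with Eq.~(\ref{lin}) and use $1/N\leq a$. The result is
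\begin{align}
G({\bf k},\tau)&=G_{bos}({\bf k},\tau)+\frac1\beta\sum_{\tilde\omega}e^{-i\tilde\omega\tau}\,
\frac{\Sigma_{curv}({\bf k},i\tilde\omega)+\Sigma_{loop}}{(i\tilde\omega-\xi_{\bf k})^2}+\tilde O\!\left(\frac a{N^2}\right),
\label{final}\\
\Sigma_{curv}({\bf k},i\tilde\omega)&=-\int_qf^{RPA}_q\left[\frac1{i\tilde\omega+i\omega-\xi_{{\bf k}+{\bf q}}}
-\frac1{i\tilde\omega+i\omega-\xi_{\bf k}-{\bf v}_{\bf k}\cdot{\bf q}}\right],\\
\Sigma_{loop}&=-\frac12f^{RPA}_0\int_qf^{RPA}_q\,\frac{\partial\Pi_0(q)}{\partial\mu}.
\label{tad}
\end{align}

By Eq.~(\ref{lin}) the correction in Eq.~(\ref{final}) is $\tilde O(a/N)$, which is the order $f^{RPA}/m$ considered in Ref.~\cite{KC}. The formula given there reproduces the GW self-energy at first order, and therefore accounts for $\Sigma_{curv}$. It does not contain $\Sigma_{loop}$, which arises from the non-Gaussian part of the action. This term is in general of the same order. For example, near a parabolic band bottom in $d=2$ with density of states $\nu$, the long-wavelength polarization gives $\partial_\mu\Pi_0\simeq(\nu/m)|\omega|{\bf q}^2(\omega^2+v_F^2{\bf q}^2)^{-3/2}$, so that there is no cancellation in Eq.~(\ref{tad}). The term is a shift of the chemical potential. It belongs to the tadpole diagrams that Busche and Kopietz \cite{BK} absorbed into the reference energy and evaluated at Hartree level. Eq.~(\ref{final}) proves that {\it nothing else is missing at this order}, whether perturbative or not.

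Let us finally state the limits of these results. The series is asymptotic, and we make no claim about its convergence. The exponent $\alpha$ is far from optimal, and the constants are not meant for numerical use. The temperature may be much smaller than $v_Fq_c$, but only by a small power of $N$, so that neither the ground state nor the real-frequency line shape is covered. In our regime $Q$ is small at the relevant distances, and the exponential is confirmed term by term. The proof does not apply to $d=1$ with fixed $N_s$, where $Q$ is of order unity. It also relies on a positive density-density interaction of finite range, and thus says nothing about the Chern-Simons problem discussed in Ref.~\cite{KC}.

\end{document}
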